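\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hta}{\hat\tau}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hard edge universality for coupled products]{Hard edge universality for products of two coupled random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the product of two real or complex random matrices whose entries are correlated in pairs. For arbitrary coupling parameters we find the scale of its smallest singular values and prove that their joint limit is universal. The entries need only $2+\epsilon$ moments and a Lindeberg condition on the difference of the two factors. In particular, the four-regime hard edge transition, known for complex Gaussian matrices, occurs under the same scalings for real and for non-Gaussian matrices. This settles the universality conjecture of D.-Z.~Liu: it holds in all four regimes if the fourth powers of the entries are uniformly integrable, and it fails in the critical regime if the fourth moments are merely bounded.
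\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Fix integers $\nu,\kappa\ge0$ and put $M=N+\nu$, $L=N+\kappa$. The coupled Gaussian ensemble consists of complex matrices $X_1$ ($L\times M$) and $X_2$ ($M\times N$) with joint density proportional to
\begin{equation}\label{pdf}
\exp\{-\alpha\Tr(X_1X_1^*+X_2^*X_2)+2\operatorname{Re}\Tr(\Omega X_1X_2)\},
\end{equation}
where the singular values $\delta_1,\dots,\delta_N$ of $\Omega$ are smaller than $\alpha$. We study the smallest singular values of $X_1X_2$ when \eqref{pdf} is replaced by a general distribution with the same covariances.

For scalar $\Omega$ the model goes back to Osborn \cite{Os}, and Akemann and Strahov \cite{AS1,AS2} found its hard edge limits. Liu \cite{Liu} obtained the correlation kernel for every $\Omega$ and analysed it under the finite rank assumption
\begin{equation}\label{finrank}
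\alpha=\frac{1+\mu}{2\mu},\qquad \delta_{m+1}=\dots=\delta_N=\frac{1-\mu}{2\mu},\qquad 0<\mu\le1 .
\end{equation}
Write $\pi_l=1-\delta_l^2/\alpha^2$. Then \cite[Theorem 1.3]{Liu} gives a limiting kernel in each of four regimes:
\begin{itemize}
\item[(i)] $\mu N\to\infty$, where the Meijer G-kernel of \cite{KZ} appears;
\item[(ii)] $\mu N$ has a limit in $(0,\infty)$, and $\pi_1,\dots,\pi_m$ have limits in $(0,1)$;
\item[(iii)] $\mu N\to0$, and $\pi_1,\dots,\pi_m$ are fixed multiples of $\mu N$;
\item[(iv)] $\mu N\to0$, $m\ge1$, and $\pi_1,\dots,\pi_m$ have limits in $(0,1)$.
\end{itemize}
Liu conjectured that the same scalings govern real Gaussian matrices, with Pfaffian limits, and that the four complex limits persist for non-Gaussian entries with finite fourth moments \cite[Conjectures 1.7 and 1.8]{Liu}. Akemann, Checinski, Liu and Strahov \cite{ACLS} added a second family of finite rank perturbations, and Silva and Zhang \cite{SZ} studied the large $N$ limit at fixed scalar coupling. All these works concern complex Gaussian matrices.

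For one matrix with independent entries, hard edge universality is due to Tao and Vu \cite{TV}, under a high moment assumption. Ram\'irez and Rider \cite{RR} described the spiked Gaussian hard edge, including the real case. More recently, Letwin and Polavarapu \cite{LP} and H\"aggblom \cite{Ha} studied the lower tail of the least singular value after multiplication by a deterministic matrix; parameters like our $\omega_l$ and $\gamma$ below appear in \cite{Ha}. Universality is known for the complex eigenvalues of products of independent matrices under moment matching \cite{KOV}, and of ratios \cite{Vi}. We know of no earlier hard edge universality theorem for the singular values of a product of matrices with general independent entries, even when the factors are independent.

From \cite{TV} we take the idea of projecting a few rows onto the orthogonal complement of the others and applying the central limit theorem. For a product this is not enough, because the answer also depends on the angles between two correlated null spaces. Upper bounds on related eigenvector overlaps are proved in \cite{CEHK}, but here we need the exact limiting law of the angles. We obtain it by adding the rows one at a time, as in Girko's method of perpendiculars (see \cite{NV}).

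Section \ref{sec:flow} analyses this evolution, and Section \ref{sec:null} deduces the limiting law of the null spaces. Section \ref{sec:edge} proves the main theorem. Section \ref{sec:kernels} identifies the complex limits and treats the conjectures.

\subsection{Main results}
Let $\F=\mathbb R$ or $\mathbb C$. Let $\pi_1,\dots,\pi_N\in(0,1]$, and put
\[
\rho_j=\sqrt{1-\pi_j},\qquad \tau=\pi_1+\dots+\pi_N,\qquad \hta=1+\tau .
\]
Let $x_1,\dots,x_L$ and $z_1,\dots,z_N$ be random vectors in $\F^M$. The parameters and the distributions may depend on $N$. We assume the following.
\begin{itemize}
\item[(A1)] The pairs $(x_{jk},z_{jk})$, $j\le N$, and the variables $x_{jk}$, $j>N$, are independent. All entries have mean $0$ and variance $1$, and $\E\bar x_{jk}z_{jk}=\rho_j$. If $\F=\mathbb C$, then also $\E x_{jk}^2=\E z_{jk}^2=\E x_{jk}z_{jk}=0$.
\item[(A2)] For some $p>1$, the $2p$-th absolute moments of the entries are uniformly bounded.
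\item[(A3)] For every $\varepsilon>0$,
\[
\sum_{j=1}^N\max_k\E\big[|z_{jk}-\rho_jx_{jk}|^2;\ |x_{jk}|^2+|z_{jk}|^2>\varepsilon N\big]=o(\hta).
\]
\end{itemize}
The variable $z_{jk}-\rho_jx_{jk}$ has variance $\pi_j$. So (A3) follows from (A2) when the $\pi_j$ are bounded below, and it is automatic when $\tau\to0$.

Let $X$ and $Z$ have columns $x_j/\sqrt{\pi_j}$ and $z_j/\sqrt{\pi_j}$, $j\le N$. Let $\Xi=(x_{N+1},\dots,x_L)$, and set
\[
Y=[X,\Xi]^*Z .
\]
For complex Gaussian entries, the singular values $\sigma_1\le\dots\le\sigma_N$ of $Y$ are distributed as those of $\alpha X_1X_2$ under \eqref{pdf}.

Let $\pi_{[1]}\ge\pi_{[2]}\ge\cdots$ be the decreasing rearrangement of the $\pi_j$. Every sequence of couplings has a subsequence along which
\begin{equation}\label{param}
\tau\to\tau_\infty\in[0,\infty],\qquad \pi_{[l]}/\tau\to\omega_l\quad(l\ge1).
\end{equation}
Put $\omega=(\omega_l)$ and $\gamma=1-\sum_l\omega_l$. Note that $\omega=0$ if $\tau_\infty=\infty$.

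\begin{theorem}[Hard edge universality]\label{main}
Assume (A1)--(A3) and \eqref{param}, and put
\[
\lambda^{(N)}_j=\frac{\tau^2}{1+\tau}\,\sigma_j^2 .
\]
Then $Y$ has full rank with probability tending to one. The sequence $(1/\lambda_j^{(N)})_j$, extended by zeros, converges in distribution in the space $c_0$ of null sequences with the supremum norm. The law of the limit $(1/\lambda_j)_j$ depends only on $\F,\nu,\kappa,\tau_\infty$ and $\omega$. Almost surely, $\lambda_j<\infty$ if $\gamma+\omega_j>0$, and $\lambda_j=\infty$ otherwise.
\end{theorem}

Thus $\sigma_1$ is of exact order $\tau^{-1}$ for small $\tau$ and $\tau^{-1/2}$ for large $\tau$, over both fields. In the complex case the limits are described by
\[
F(u)=e^{-\gamma/u}\prod_{l\ge1}\Big(1-\frac{\omega_l}{u}\Big)
\]
and the modified Bessel functions $I_\kappa$, $K_\kappa$.

\begin{theorem}\label{kernels}
Let $\F=\mathbb C$.
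\begin{itemize}
\item[(a)] If $\tau_\infty=\infty$, the points $\lambda_j$ form the determinantal process with the Meijer G-kernel $K_{\mathrm I}$ of \cite{Liu}.
\item[(b)] If $0<\tau_\infty<\infty$ and $\tau_\infty\omega_1<r_1<r_2<1$, the finite points among $(1+\tau_\infty)\tau_\infty^{-2}\lambda_j$ form a determinantal process with kernel
\begin{multline}\label{kerb}
\frac{2}{(2\pi i)^2}\oint_{|u|=r_2}\!du\oint_{|v|=r_1}\!dv\,
\frac{K_\kappa(2\sqrt{(1-u)\xi})\,I_\kappa(2\sqrt{(1-v)\eta})}{u-v}\\
\times\Big(\frac{1-u}{1-v}\Big)^{\kappa/2}\Big(\frac vu\Big)^{\nu}\frac{F(u/\tau_\infty)}{F(v/\tau_\infty)} .
\end{multline}
\item[(c)] If $\tau_\infty=0$, the finite points $\lambda_j$ form a determinantal process with kernel
\[
\frac{1}{2(\xi\eta)^{1/4}(2\pi i)^2}\oint_{|u|=3}\!du\oint_{|v|=2}\!dv\,
\frac{e^{u\sqrt\xi-v\sqrt\eta}}{u-v}\Big(\frac vu\Big)^{\nu}\frac{F(u)}{F(v)} .
\]
\end{itemize}
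\end{theorem}

The covariance assumptions in \cite[Conjecture 1.8]{Liu} become (A1) once each row is normalised and multiplied by a suitable phase. The next two statements decide that conjecture.

\begin{corollary}\label{conj}
Assume (A1) and \eqref{finrank}, and suppose that the $x_{jk}$ and $z_{jk}$ have uniformly bounded fourth moments. In regime (ii), suppose in addition that $|x_{jk}|^4$ and $|z_{jk}|^4$ are uniformly integrable. Then in each of the regimes (i)--(iv), under the scalings of \cite[Theorem 1.3]{Liu}, the smallest squared singular values converge jointly in distribution. For $\F=\mathbb C$ the limit is the determinantal process with the kernel of that theorem. For $\F=\mathbb R$ it is a nondegenerate limit shared with the real Gaussian ensemble.
\end{corollary}

\begin{prop}\label{counter}
Let $\F=\mathbb C$, $\nu=\kappa=m=0$, and let $\mu N$ have any limit in $(0,\infty)$. There are identically distributed pairs $(x_{jk},z_{jk})$ satisfying (A1), with fourth moments bounded uniformly in $N$, for which the points $\sigma_j^2$ do not converge to the process with kernel \eqref{kerb}. In particular, (A3) cannot be dropped.
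\end{prop}

\begin{remark}
Take $\kappa=0$, $\pi_j=N^{-10}$ and $z_j=\rho_jx_j+\sqrt{\pi_j}\,b_j$ with independent Gaussian $b_j$. Then, up to $o(1)$, $(\lambda^{(N)}_j)^{1/2}$ is $N$ times the $j$-th smallest squared singular value of $(x_1,\dots,x_N)$. So Theorem \ref{main} contains hard edge universality for a single matrix under $2+\epsilon$ moments.
\end{remark}

\begin{remark}
Two questions are not answered here. We do not know whether the real limits are Pfaffian, as \cite[Conjecture 1.7]{Liu} also predicts. Nor do we reach the endpoint $p=1$ in (A2), that is, uniformly integrable squares. The proof needs errors that are summable over about $\log N$ scales, and this is where $p>1$ enters.
\end{remark}

\section{Gram--Schmidt evolution of two coupled matrices}\label{sec:flow}

\subsection{Notation and preliminary estimates}
We may assume $p<2$. We write $\|A\|$, $\|A\|_q$ and $A^+$ for the operator norm, the Schatten norm and the Moore--Penrose inverse. The positive constants $C,c$ may change from line to line.

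Relabel the $N$ pairs by $j=\nu+1,\dots,M$, so that $\pi_j$ is nondecreasing in $j$ if $\tau_\infty=\infty$ and nonincreasing otherwise. For $j\le\nu$, let $x_j,z_j$ be auxiliary independent standard Gaussian vectors; they serve only to complete bases. Starting from $P_M=Q_M=I$, define
\[
u_d=\frac{P_dx_d}{\|P_dx_d\|},\quad v_d=\frac{Q_dz_d}{\|Q_dz_d\|},\quad
P_{d-1}=P_d-u_du_d^*,\quad Q_{d-1}=Q_d-v_dv_d^* .
\]
If a denominator vanishes, use any measurably chosen unit vector in the corresponding range. Thus $P_d$ and $Q_d$ are projections of rank $d$. Let $\cF_d$ be generated by the pairs with $j>d$, and let $\E_d=\E[\,\cdot\mid\cF_d]$. For $d\ge\nu$, let $X_{>d}$ consist of the columns of $X$ with $j>d$, and put
\[
\tau_{>d}=\sum_{j>d}\pi_j,\qquad R_d=(X_{>d}X_{>d}^*)^+,\qquad t_d=\Tr R_d .
\]
Define $\tilde R_d$ from $Z$ in the same way. Every statement about $x,P,R$ has a counterpart for $z,Q,\tilde R$.

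We always let $N\to\infty$ first, and then let an integer $D$ tend to infinity. A quantity is $o_*(1)$ if it tends to zero in probability in this iterated limit. An event holds \emph{with high probability} if its complement has probability $o_*(1)$.

Given $D$, we rearrange the pairs with $j>D$ so that, for large $N$,
\begin{equation}\label{order}
\pi_{D+1}\le\dots\le\pi_M\le\tau/(D-\nu).
\end{equation}
No rearrangement is needed if $\tau_\infty=\infty$. As long as the vectors are linearly independent, it does not affect the objects with $d\le D$. Note that $\tau_{>D}/\tau=\gamma+o_*(1)$.

\begin{lemma}\label{one}
Let $(x,z)$ be one of the pairs and $a,b\in\{x,z\}$. Let $A$ be a deterministic matrix, $P$ a deterministic projection of rank $d$, and $\psi=\min\{1,|d^{-1/2}\|Px\|-1|\}$. Then
\begin{gather}
\|a^*Ab-\E a^*Ab\|_{L^p}\le C\|A\|_p,\qquad \E\psi\le Cd^{-c},\label{quad}\\
\PP(\|Px\|^2<d/8)\le Ce^{-cd},\label{tail}\\
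\E\Big[|x^*Ax|\,\Big|\frac d{\|Px\|^2}-1\Big|;\ \|Px\|^2\ge\frac d8\Big]\le Cd^{-c}\|A\|_1 .\label{denom}
\end{gather}
\end{lemma}

\begin{proof}
The off-diagonal part of $a^*Ab$ has variance at most $2\|A\|_2^2\le2\|A\|_p^2$. For the diagonal part, use the von Bahr--Esseen inequality \cite{BE} and $\sum_k|A_{kk}|^p\le\|A\|_p^p$. The choice $A=P$ gives $\E\psi^p\le Cd^{1-p}$. Then \eqref{denom} follows from H\"older's inequality.

For \eqref{tail} we argue as in the distance estimate of \cite{TVK}. Choose $K$ so that each event $|x_k|\le K$ has probability at least $3/4$, and $x_k$ has conditional variance at least $1/2$ on it. Let $\mathcal I=\{k:|x_k|\le K\}$. By Chernoff's bound, $\sum_{k\in\mathcal I}P_{kk}\ge d/2$ outside an event of probability $e^{-cd}$. Given such an $\mathcal I$ and the coordinates outside it, $\|Px\|^2$ has mean at least $d/4$. Now apply Talagrand's inequality \cite{Ta} to the convex $1$-Lipschitz function $\|Px\|$ of the remaining bounded coordinates.
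\end{proof}

Let $\cG_d=\{\|P_dx_d\|^2\ge d/8,\ \|Q_dz_d\|^2\ge d/8\}$. By \eqref{tail}, all the events $\cG_d$ with $d>D$ hold with high probability.

\begin{lemma}\label{decay}
If $1\le d\le d'$ and $A\ge0$ is $\cF_{d'}$-measurable, then
\[
\E_{d'}\Tr(P_dA)\le C\frac d{d'}\Tr(P_{d'}A).
\]
Moreover, $\E\sum_k(P_d)_{kk}^2\le Cd^2/M$.
\end{lemma}

\begin{proof}
Let $H=P_dHP_d\ge0$ be $\cF_d$-measurable with trace one, and put $\theta=u_d^*Hu_d\in[0,1]$. Lemma \ref{one} gives $\E_d\theta\ge d^{-1}-Cd^{-1-c}$ and $\E_d\theta^2\le Cd^{-p}$. The first claim follows by iteration, with $H$ proportional to $P_dAP_d$. For the second, let $H$ project onto the $k$-th column of $P_d$. Then $(P_{d-1})_{kk}=(1-\theta)(P_d)_{kk}$ and $\E_d(1-\theta)^2\le1-2/d+Cd^{-1-c}$, and we iterate again.
\end{proof}

Call a sequence $(\eta_d)_{D<d\le M}$ \emph{negligible} if $\eta_d=m_d+r_d$, where $m_d$ is $\cF_{d-1}$-measurable, $\E_dm_d=0$, and
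\[
\sum_d\E(|m_d|^p+|r_d|)=o_*(1).
\]
By the inequalities of von Bahr--Esseen and Doob, this implies
\[
\max_d\Big|\sum_{j>d}\eta_j\Big|=o_*(1),\qquad\sum_d|\eta_d|^2=o_*(1).
\]
Negligibility is preserved under bounded $\cF_d$-measurable multipliers. In the next two proofs, increments are set to zero unless $d$ is \emph{active} (an $\cF_d$-event specified there) and $\cG_d$ holds. By \eqref{tail}, the part of $m_d$ outside $\cG_d$ can be moved into $r_d$. When treating a single step we often omit the index $d$.

\subsection{The inverse Gram matrix}

\begin{prop}\label{trace}
There is an event $\mathcal E_D\in\cF_D$ of high probability on which $t_d\le2\tau/d$ for $D\le d\le M$. For these $d$,
\begin{equation}\label{HS}
\E\big[\|R_d\|_2^p;\mathcal E_D\big]\le C(\tau/d)^p\big(d^{1-p}+(\pi_M/\tau)^{p-1}\big).
\end{equation}
Moreover, $Dt_D/\tau=\gamma+o_*(1)$ and $D\|R_D\|_2/\tau=o_*(1)$.
\end{prop}

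\begin{proof}
Call $d$ active if $\cG_j$ holds for $j>d$ and $t_j\le2\tau/j$ for $j\ge d$. Let $\mathcal E_D$ be the event that $D$ is active, and put $s_d=\|R_d\|_2^2$. Block inversion of $X_{>d-1}^*X_{>d-1}$ gives
\begin{equation}\label{rec}
t_{d-1}-t_d=\frac{\pi_d+x^*Rx}{\|Px\|^2},\qquad
s_{d-1}=s_d+\frac{2x^*R^2x}{\|Px\|^2}+(t_{d-1}-t_d)^2 .
\end{equation}
The sequence $((d-1)t_{d-1}-dt_d-\pi_d)/\tau$ is negligible. Indeed, with $m_d=(x^*Rx-t_d)/\tau$, Lemma \ref{one} gives $\E|m_d|^p\le Cd^{-p}$ and $\E|r_d|\le Cd^{-c}(\pi_d/\tau+1/d)$. Hence $dt_d-\tau_{>d}=o_*(1)\tau$, uniformly down to and including the first inactive index. So with high probability there is no inactive index $d\ge D$.

By concavity of $s\mapsto s^{p/2}$, at an active index
\[
\E_d[s_{d-1}^{p/2};\cG_d]\le\Big(1+\frac pd+Cd^{-1-c}\Big)s_d^{p/2}+Cd^{-p}(\pi_d+\tau/d)^p .
\]
Multiplying by $(d-1)^p$ and iterating gives \eqref{HS}. The last assertion follows from \eqref{HS} and \eqref{order}.
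\end{proof}

\subsection{The angles between the null spaces}
Put
\[
A_d=P_dQ_dP_d,\quad f_d=\frac{\Tr A_d}d,\quad \phi_d=\frac1{f_d}-1,\quad B_d=A_d-f_dP_d,
\]
and introduce the deterministic scales
\[
\bar f_d=\frac d{d+\hta},\qquad h_d=\hta\bar f_d^{\,2}=d\bar f_d(1-\bar f_d).
\]

\begin{prop}\label{angles}
With high probability $f_d\le C\bar f_d$ for all $D\le d\le M$. Moreover,
\[
(D\phi_D-\tau_{>D})/\hta=o_*(1),\qquad \|B_D\|_2/h_D=o_*(1).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: One step of the evolution.}
Call $d$ active if $\cG_j$ holds for $j>d$ and $|j\phi_j-\tau_{>j}|\le\hta/8$ for $j\ge d$. If $d<\hta/4$, then \eqref{order} gives $\tau_{>d}\ge\tau_{>D}/2\ge\hta/4$. Therefore, at every active index,
\begin{equation}\label{active}
c\bar f\le f\le C\bar f,\qquad 1-f\le C(1-\bar f),\qquad \|B\|_1\le2df(1-f)\le Ch .
\end{equation}
Let $w=P_{d-1}v_d$, $e=z-\rho x$, and
\[
y=PQz-\rho fPx=\rho P(Q-f)x+PQe .
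\]
Since $P_{d-1}x=0$,
\begin{equation}\label{step}
A_{d-1}=P_{d-1}AP_{d-1}-ww^*,\qquad w=P_{d-1}y/\|Qz\| .
\end{equation}
The vectors $x$ and $e$ are uncorrelated, so $\E_dyy^*=\pi_dA+\rho^2(A-2fA+f^2P)$. Thus
\begin{equation}\label{means}
\E_d\|y\|^2=df^2(\phi+\pi_d),\qquad \E_dy^*By=(1-2\rho^2f)\|B\|_2^2 .
\end{equation}
Put $\hat y=y/\sqrt{dh}$ and $\hat w=w/\sqrt h$. For $\cF_d$-measurable Hermitian matrices $H$, we claim that the following two sequences are negligible:
\begin{align}
u^*Hu-\Tr H/d,&\qquad\text{if } H=PHP,\ \|H\|_1\le C;\label{claim1}\\
\hat w^*H\hat w-\E_d\hat y^*H\hat y,&\qquad\text{if } \|H\|\le C.\label{claim2}
\end{align}
The first claim is immediate from Lemma \ref{one}.

\textbf{Step 2: Proof of \eqref{claim2}.}
Fix $\delta\in(0,1/2)$. By (A3), choose $\varepsilon_N\to0$ such that
\[
\pi_d'':=\max_k\E\big[|e_{dk}|^2;\ |x_{dk}|^2+|z_{dk}|^2>\varepsilon_NM\big]
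\quad\text{satisfies}\quad\sum_d\pi_d''=o(\hta).
\]
If $d\le\delta M$, put $e'=0$. Otherwise let $e_k'$ be the centred version of $e_k\mathbf 1\{|x_k|^2+|z_k|^2\le\varepsilon_NM\}$. Split $\hat y=g_1+g_2+g_3$ as follows. For $d\le\hta$, take $g_1=\hat y$ and $g_2=g_3=0$. For $d>\hta$, in which case $h\ge\hta/4$, take
\[
g_1=\frac{\rho P(Q-f)x}{\sqrt{dh}},\qquad g_2=\frac{PQe'}{\sqrt{dh}},\qquad g_3=\frac{PQ(e-e')}{\sqrt{dh}} .
\]
Let $g=g_1+g_2$ and $\psi=\min\{1,|d^{-1/2}\|Qz\|-1|\}$. On $\cG_d$, \eqref{step} gives
\begin{equation}\label{wg}
\|\hat w-g\|\le C\big(\psi\|g\|+|u^*g|+\|g_3\|\big).
\end{equation}

In both cases $g_1=H_1x+H_2z$, where $H_i=PH_i$ and $\|H_i\|_2^2\le C/d$ by \eqref{active}. Also $\E_dx^*g_1=0$. Lemma \ref{one} gives $\E_d\|g_1\|^{2p}\le Cd^{-p}$. Since $\|H_i\|_p\le d^{1/p-1/2}\|H_i\|_2$, it also gives
\[
\E_d[|u^*g_1|^p;\cG_d]\le Cd^{-p/2-(p-1)} .
\]
Interpolation between $L^p$ and $L^{2p}$, together with H\"older's inequality, now yields
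\[
\E_d\big[\psi^2\|g_1\|^2+|u^*g_1|^2;\cG_d\big]\le Cd^{-1-c}.
\]

We turn to $g_2$, which vanishes unless $d>\delta M$. The function $\psi$ is $d^{-1/2}$-Lipschitz in $z_k$. Resampling this coordinate shows that $\E_d|e_k'|^2\psi^2\le C\pi_d''+o(1)\pi_d$, where $o(1)$ refers to $N\to\infty$ with $\delta$ fixed. We also have
\[
|\E\bar x_ke_k'|^2\le\pi_d'',\qquad \E|x_ke_k'|^2\le2\varepsilon_NM\pi_d+2\pi_d'',\qquad \E|e_k'|^4\le C\varepsilon_NM\pi_d .
\]
Separating the diagonal and off-diagonal terms of $x^*PQe'$, we obtain
\[
\E_d|x^*PQe'|^2\le C\pi_dd+CM^2(\varepsilon_N\pi_d+\pi_d''),\qquad
\E\|e'\|^4\le M^2(\pi_d^2+C\varepsilon_N\pi_d).
\]
Define $a_d=C(1/d+\pi_d/\hta)$ and
\[
b_d=\begin{cases}C\pi_d/\hta,&d\le\delta M,\\ C_\delta(\pi_d''+o(1)\pi_d)/\hta,&d>\delta M.\end{cases}
\]
Then $\E_d\|g_3\|^2\le b_d$. Using $\|PQe'\|\le\|e'\|$ and \eqref{wg}, the preceding estimates give
\begin{gather*}
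\E_d\big(\|\hat y\|^2+\|g\|^2\big)\le a_d,\\
\E_d[\|\hat w-g\|^2;\cG_d]+\E_d\|\hat y-g\|^2\le b_d':=Cd^{-1-c}+Cb_d,\\
\E_d\|g\|^{2p}\le Cd^{-p}+C_\delta\frac{\pi_d}{\hta}\Big(\frac{\pi_M}{\hta}+o(1)\Big)^{p-1}.
\end{gather*}
In the last line we interpolated between the first two moments of $\|g_2\|^2$.

Now take $m_d=g^*Hg-\E_dg^*Hg$. Then $\sum_d\E|m_d|^p=o_*(1)$, and the remainder in \eqref{claim2} satisfies
\[
\E|r_d|\le C\big(b_d'+\sqrt{a_db_d'}\big)+C_\delta e^{-cd}.
\]
By \eqref{order}, $\pi_d\le2\tau/M$ for $d\le M/2$. Hence
\[
\sum_db_d\le C\delta+o(1),\qquad\sum_d\sqrt{b_d/d}\le C\sqrt\delta+o(1);
\]
for the terms with $d>\delta M$ in the second sum, use Cauchy--Schwarz. Another application of Cauchy--Schwarz gives $\sum_d\E|r_d|\le C\sqrt\delta+o_*(1)$. Letting $\delta\to0$ slowly as $D\to\infty$ proves \eqref{claim2}.

\textbf{Step 3: The trace.}
Let $\zeta=u^*Bu+\|w\|^2$. Taking traces in \eqref{step} gives $(d-1)(f-f_{d-1})=\zeta$, and so
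\[
(d-1)\phi_{d-1}-d\phi_d=\frac{\zeta}{ff_{d-1}}-\phi .
\]
By Steps 1 and 2, $\zeta/h-\E_d\|\hat y\|^2$ is negligible. Since $\sum_da_d^2=o_*(1)$, the sums over $d$ of $(\zeta/h)^2$, $(u^*Bu/h)^2$ and $\|\hat w\|^4$ are all $o_*(1)$. Also $h\le Cdf$, so $f_{d-1}=f(1+O(\zeta/h))$. By \eqref{means}, with high probability,
\[
\frac{(d-1)\phi_{d-1}-d\phi_d-\pi_d}{\hta}=\frac{\bar f^2}{f^2}\Big(\frac\zeta h-\E_d\|\hat y\|^2\Big)+O\big((\zeta/h)^2\big)
\]
at all active indices. As before, summation shows that with high probability every $d\ge D$ is active, and that $(d\phi_d-\tau_{>d})/\hta=o_*(1)$ uniformly in $d$.

\textbf{Step 4: The traceless part.}
The matrix $B_{d-1}$ is the traceless part of $P_{d-1}BP_{d-1}-ww^*$ on the range of $P_{d-1}$. Therefore
\[
\|B_{d-1}\|_2^2\le\|B\|_2^2-2u^*B^2u-2w^*Bw+(u^*Bu)^2+\|w\|^4 .
\]
Put $W_d=\|B_d\|_2^2/h_d^2$. By \eqref{means}, \eqref{claim1} and \eqref{claim2},
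\[
\|B_{d-1}\|_2^2/h_d^2\le\big(1-4(1-\rho^2f)/d\big)W_d+\eta_d+\eta_d',
\]
where $(\eta_d)$ is negligible and $\sum_d|\eta_d'|=o_*(1)$. We have $\rho^2\le1$ and
\[
(h_d/h_{d-1})^2=1+4(1-\bar f)/d+O(d^{-2}).
\]
Also $f-\bar f\le C\bar f(1-\bar f)$ by \eqref{active}. Thus, with new sequences of the same two kinds,
\[
W_{d-1}\le\Big(1+\frac{C\hta}{(d+\hta)^2}+\frac C{d^2}\Big)W_d+\eta_d+\eta_d' .
\]
The product of these deterministic factors is bounded, and $W_M=0$. Hence $W_D=o_*(1)$.
\end{proof}

\section{Limiting law of the null spaces}\label{sec:null}

Let $U_k=(u_1,\dots,u_k)$ and $V_k=(v_1,\dots,v_k)$. Define
\[
S_k=\sqrt{\hta}\,V_k^*U_k,\qquad \Gamma_k=\tau^{-1}U_k^*R_\nu U_k,\qquad \tilde\Gamma_k=\tau^{-1}V_k^*\tilde R_\nu V_k,
\]
and $\Theta_k=(S_k,\Gamma_k,\tilde\Gamma_k,\Xi^*U_k)$. We call a law \emph{universal} if it depends only on $\F,\nu,\kappa,\tau_\infty$ and $\omega$.

\begin{prop}\label{theta}
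For fixed $k$, $\Theta_k$ converges in distribution to a universal law. In the limit, $S_k$ is almost surely invertible, and $\Xi^*U_k$ is a standard Gaussian matrix independent of the other components.
\end{prop}

We shall repeatedly use the following consequence of the completeness of the Prokhorov metric. Suppose that a sequence of laws is within distance $o_*(1)$ of laws which, for each fixed $D$, have a universal limit. Then the sequence itself has a universal limit.

\subsection{Gaussian replacement}
Let $\mathsf x=(x_{\nu+1},\dots,x_D)$, $\Pi=\operatorname{diag}(\pi_{\nu+1},\dots,\pi_D)$ and $G=\mathsf x^*P_D$. When $X$ has full rank, the relation $X^*X^{+*}=I$ gives
\begin{equation}\label{blocks}
(I-P_D)X^{+*}=[0,X_{>D}^{+*}],\qquad P_DX^{+*}=G^+[\Pi^{1/2},-\mathsf x^*X_{>D}^{+*}].
\end{equation}
Consequently,
\begin{equation}\label{gram}
P_DR_\nu P_D=G^+(\Pi+\mathsf x^*R_D\mathsf x)G^{+*}.
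\end{equation}

\begin{lemma}\label{replace}
Replace $\Xi$ and the pairs with $j\le D$ by Gaussian ones with the same covariances, independent of $\cF_D$. This changes the law of $\Theta_D$ by $o_*(1)$ in the Prokhorov metric. If $\tau_\infty<\infty$, the correlations $\rho_j$ of the new pairs may also be replaced by their limits. Moreover, $X$ and $Z$ have full rank with probability tending to one.
\end{lemma}

\begin{proof}
Fix $D$, and work on the $\cF_D$-event where the uniform bounds of Propositions \ref{trace} and \ref{angles} hold. Fix $D'>D$ and $j\le D$. Given $\cF_D$, the pair $(P_{D'}x_j,Q_{D'}z_j)$ is a sum of $M$ independent vectors in a space of dimension $2D'$. The sum of their $2p$-th moments is at most
\[
CD'\max_k\big((P_{D'})_{kk}+(Q_{D'})_{kk}\big)^{p-1},
\]
which tends to zero in probability by Lemma \ref{decay}. By Lyapunov's central limit theorem and Strassen's coupling theorem, we can realise the Gaussian pair $(x_j',z_j')$ so that $P_{D'}(x_j-x_j')\to0$ and $Q_{D'}(z_j-z_j')\to0$ in probability. The same argument applies to $\Xi$. All this remains true if $D'\to\infty$ slowly with $N$.

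As in \eqref{blocks},
\[
\E_D\|X_{>D}^+(I-P_{D'})x_j\|^2=t_{D'}\le2\tau/D',
\]
and likewise for $x_j'$. Hence $\tau^{-1/2}X_{>D}^+(x_j-x_j')\to0$ in probability.

By \eqref{gram}, $\Theta_D$ is a continuous function of $\sqrt{\hta}\,Q_DP_D$, $\Pi/\tau$, $P_D\Xi$, the vectors $P_Dx_j$ and $Q_Dz_j$, and the matrix $\mathsf x^*R_D\mathsf x/\tau$ with its counterpart for $z$. This holds wherever each of the two families of vectors is linearly independent. For fixed $D$ all these quantities are tight, and the Gaussian $D\times D$ matrices have tight inverses. The lemma follows.
\end{proof}

\subsection{The overlap matrix}

\begin{lemma}\label{overlap}
For fixed $k\ge\nu$, the singular values of $S_k$ converge in distribution to a universal law, under which they are almost surely positive.
\end{lemma}

\begin{proof}
By Lemma \ref{replace}, we may take the pairs with $j\le D$ to be Gaussian.

\textbf{Case $\tau_\infty=\infty$.}
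Proposition \ref{angles} gives $\hta\Tr A_D=D^2(1+o_*(1))$ and $\|A_D\|_2/\Tr A_D=o_*(1)$. In particular, $Q_DP_D\to0$ as $N\to\infty$, on an event of high probability. Thus $U_k$ and $V_k$ are asymptotically independent Haar frames in the ranges of $P_D$ and $Q_D$.

Write these frames as $G_i(G_i^*G_i)^{-1/2}$, $i=1,2$, with standard Gaussian $D\times k$ matrices $G_i$. Then $G_i^*G_i/D=I+o_*(1)$. Given $G_1$, the matrix $\sqrt{\hta}\,G_2^*Q_DP_DG_1/D$ has independent Gaussian rows with covariance $\hta G_1^*A_DG_1/D^2=I+o_*(1)$. So $S_k$ converges to a standard Gaussian matrix.

\textbf{Case $\tau_\infty<\infty$.}
Use the limiting correlations, so that now $\pi_i\le C/i$ and $\sum_{\nu<i\le D}\pi_i\le\tau_\infty$. By Proposition \ref{angles}, $P_D-A_D$ has trace $\gamma\tau_\infty+o_*(1)$ and norm $o_*(1)$. Hence, with high probability, the range of $Q_D$ is the graph of a map $T$ from the range of $P_D$ to $\ker P_D$, and
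\begin{equation}\label{init}
\|T\|_2^2=\gamma\tau_\infty+o_*(1),\qquad\|T\|=o_*(1).
\end{equation}
We show that the evolution forgets everything else about $T$.

For $a\le i\le D$, let $T_a=T_a^{(i)}\in\ker P_i$ be such that the vectors $u_a+T_a$ span the range of $Q_i$. Intersecting this range with $z_i^\perp$ gives, for $a<i$,
\begin{equation}\label{Trec}
T_a^{(i-1)}=T_a-\theta\eta_a(T_i+u_i),\qquad
\eta_a=g_i^*T_a+\sqrt{\pi_i}\,b_{ia},\qquad \theta=\frac1{\rho_i\chi_i+\eta_i},
\end{equation}
where $\eta_i$ is given by the same formula as $\eta_a$. Here $\chi_i=\|P_ix_i\|$ and $g_i=(I-P_i)z_i$. Given $\cF_D$, the frame $U_D$ is Haar distributed. Given also $U_D$, the variables $\chi_i,g_i,b_{ia}$ are independent, $\chi_i$ is the norm of a standard Gaussian vector in $\F^i$, and $g_i,b_{ia}$ are standard Gaussian. The squared singular values of $V_k^*U_k$ are the eigenvalues of $(I+\Lambda)^{-1}$, where $\Lambda$ is the Gram matrix of the vectors $T_a^{(k)}$.

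\emph{A priori bounds.}
Fix a large $i_0$. Call step $i>i_0$ regular if $|\chi_i-\sqrt i|\le i^{1/4}$ and $|\eta_i|\le i^{1/4}$. Condition on $U_D$ and the earlier steps, and suppose that $\|T_i\|^2\le i^{-1/2}$. Then the step is regular except with probability $Ce^{-c\sqrt i}$. On a regular step,
\[
\theta=i^{-1/2}(1+O(i^{-1/4})),\qquad |\theta-(\rho_i\chi_i)^{-1}|\le C|\eta_i|/i .
\]
Thus every linear form $\eta$ in $g_i$ and the $b_{ia}$ satisfies
\begin{equation}\label{small}
|\E[\theta\eta;\text{regular}]|\le Ci^{-5/4}\|\eta\|_{L^2}.
\end{equation}
Expanding \eqref{Trec}, we get
\[
\E\big[\|T_a^{(i-1)}\|^2;\text{regular}\big]\le(1+i^{-1}+Ci^{-5/4})\|T_a\|^2+C\pi_i/i .
\]
The sum $q_i=\sum_{a\le i}\|T_a^{(i)}\|^2$ is $\cF_i$-measurable, and $U_i$ is Haar distributed given $\cF_i$. Averaging over $U_i$, we obtain
\begin{gather*}
\E_i\big[q_{i-1};\text{regular},\ \|T_i\|^2\le i^{-1/2}\big]\le(1+Ci^{-5/4})q_i+C\pi_i,\\
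\PP\big(\max_a\|T_a\|^2>i^{-1/2}\mid\cF_i\big)\le Cq_i^6\,i^{-2}.
\end{gather*}
By the first bound and the supermartingale maximal inequality, the stopped process $q_i$ exceeds a level $K$ with probability at most $C/K+o_*(1)$. Hence, outside an event of probability $C/K+CK^6/i_0+o_*(1)$,
\begin{equation}\label{good}
\text{all steps $i>i_0$ are regular, and }\max_a\|T_a^{(i)}\|^2\le i^{-1/2}\text{ for all } i\ge i_0 .
\end{equation}

\emph{Coupling.}
Take a second sequence of ensembles with the same limiting parameters, and mark its variables by primes. The two sequences may be subsequences of the same one. The law of the Gram matrices in \eqref{Trec} depends on the initial vectors only through their Gram matrix. We may therefore run both recursions with the same $u_i,\chi_i,g_i,b_{ia}$, starting from the columns of the triangular Cholesky factors of the two initial Gram matrices.

Put $\Delta_a=T_a-T_a'$ and $\epsilon_a^{(i)}=i\,\E\|\Delta_a^{(i)}\|^2$. Here the expectation is restricted to the event that, in both systems, $q_D\le\tau_\infty+1$ and \eqref{good} has held so far. By \eqref{init} and the Haar distribution of $U_D$, we have initially
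\[
DT_a^*T_b=\gamma\tau_\infty\mathbf 1_{a=b}+o_*(1)
\]
for fixed $a,b$, and $D\|T_a\|^2$ is bounded in $L^2$ on the event just named. Hence $\max_a\epsilon_a^{(D)}\le C$, and $\epsilon_a^{(D)}=o_*(1)$ for each fixed $a$.

Since $\theta-\theta'=-\theta\theta'g_i^*\Delta_i$,
\begin{gather*}
\Delta_a^{(i-1)}=\Delta_a-\frac{g_i^*\Delta_a}{\rho_i\chi_i}u_i-r,\\
r=g_i^*\Delta_a\Big(\theta T_i+\Big(\theta-\frac1{\rho_i\chi_i}\Big)u_i\Big)+\theta\eta_a'\big(\Delta_i-\theta'g_i^*\Delta_i\,(T_i'+u_i)\big).
\end{gather*}
Let $\ell=\|\Delta_a\|+\|\Delta_i\|$, and restrict to steps that are regular in both systems. The bounds above, including \eqref{small}, give
\[
\E\|r\|^2\le Ci^{-3/2}\ell^2,\qquad\|\E r\|\le Ci^{-5/4}\ell .
\]
As $\Delta_a\perp u_i$, the conditional mean of $\|\Delta_a^{(i-1)}\|^2$ is at most $(1+1/i)\|\Delta_a\|^2+Ci^{-5/4}\ell^2$. Therefore
\[
\epsilon_a^{(i-1)}\le\epsilon_a^{(i)}+Ci^{-5/4}\big(\epsilon_a^{(i)}+\epsilon_i^{(i)}\big).
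\]
It follows first that all the $\epsilon_a^{(i)}$ are bounded. It then follows that, for any fixed $i_1>i_0$,
\[
\max_a\epsilon_a^{(i_0)}\le C\max_a\epsilon_a^{(i_1)}\le C\max_{a\le i_1}\epsilon_a^{(D)}+Ci_1^{-1/4}.
\]
Hence $\max_a\epsilon_a^{(i_0)}=o_*(1)$.

The remaining steps, from $i_0$ to $k$, are continuous in the $T_a$ away from zeros of the denominators. The reciprocals of the denominators are tight, since each denominator contains the independent continuous variable $\rho_i\chi_i+\sqrt{\pi_i}\,b_{ii}$. Finally, choose $K$ and then $i_0$ large. We conclude that the laws of the eigenvalues of $\Lambda$ are tight, and that their distance from those of $\Lambda'$ tends to zero. This proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{theta}}
Make the replacement of Lemma \ref{replace}. Given $\cF_D$, the matrix $G$ is a standard Gaussian $(D-\nu)\times D$ matrix, independent of $R_D^{1/2}\mathsf x$. Hence
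\[
\E\big[\|G^+(\mathsf x^*R_D\mathsf x-t_D)G^{+*}\|_2^2\mid G,\cF_D\big]\le2\|G^+\|_2^4\|R_D\|_2^2 .
\]
The variables $\|G^+\|_2^2/D$ are tight, uniformly in $D$. To see this, apply \eqref{rec} to Gaussian vectors in $\F^D$ with unit weights. It gives $\E(1+t_{d-1})\le\frac{d-1}{d-2}\E(1+t_d)$ for $d\ge3$, and each of the last two steps multiplies $1+t_d$ by a tight factor. By Proposition \ref{trace}, we conclude that
\begin{equation}\label{scalar}
\big\|\tau^{-1}P_DR_\nu P_D-G^+(\Pi/\tau+\gamma/D)G^{+*}\big\|=o_*(1).
\end{equation}

Use this approximation, and its counterpart for $z$, in $\Theta_k$. Choose bases of the ranges of $P_D$ and $Q_D$ in which $Q_DP_D$ is diagonal. The approximation to $\Theta_k$ is then an almost surely continuous function of independent standard Gaussian variables, of the singular values of $S_D$, and of the numbers $\pi_j/\tau$ and $\rho_j/\sqrt{\hta}$, $\nu<j\le D$. By Lemma \ref{overlap} and \eqref{param}, it has a universal limit for each fixed $D$. Hence so does $\Theta_k$. The assertion on $\Xi^*U_k$ holds for each approximation, and the assertion on $S_k$ follows from Lemma \ref{overlap}. \qed

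\begin{lemma}\label{rank}
Let $r_j$ be the $j$-th largest eigenvalue of $R_\nu/\tau$. Then $\Tr R_\nu/\tau$ is tight. If $\gamma+\omega_j>0$, then $1/r_j$ is tight. Otherwise $r_j\to0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{blocks}, $\Tr R_\nu/\tau=\Tr\Gamma_D+t_D/\tau$, and the $j$-th eigenvalue of $\Gamma_D$ lies in $[r_j-t_D/\tau,r_j]$. This gives the first assertion.

After Gaussian replacement, the leading $j\times j$ block of $D\mathsf x^*R_D\mathsf x/\tau$ is $\gamma I+o_*(1)$, by Proposition \ref{trace}. Suppose $\gamma+\omega_j>0$, and fix $D$ large. With probability close to one, the $j$-th eigenvalue of $\Pi+\mathsf x^*R_D\mathsf x$ is at least $c_D\tau$ for some $c_D>0$. Then \eqref{gram} gives $r_j\ge c_D/\|G\|^2$. If $\gamma=\omega_j=0$, the approximation in \eqref{scalar} has limiting rank less than $j$, and so $r_j\to0$.
\end{proof}

\section{Hard edge limits}\label{sec:edge}

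\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Reduction.}
Put
\[
\cX=[\tau^{-1/2}X^{+*},U_\nu],\quad \cZ=[\tau^{-1/2}Z^{+*},V_\nu],\quad \cK=\sqrt{\hta}\,\cZ^*\cX,\quad \cJ=\Xi^*\cX .
\]
By Lemma \ref{rank}, $\|\cX\|_2$, $\|\cZ\|_2$ and $\|\cJ\|$ are tight. Split $\cK$ and $\cJ$ into blocks of sizes $N$ and $\nu$. Then $\cK_{22}=S_\nu$ has a tight inverse. Define
\[
K=\cK_{11}-\cK_{12}S_\nu^{-1}\cK_{21},\qquad J=\cJ_1-\cJ_2S_\nu^{-1}\cK_{21}.
\]
For $v\in\F^N$, write $Zv=\sqrt\tau\,\cX\binom ya$, so that $y=X^*Zv$. Applying $\cZ^*$ gives $\cK\binom ya=\frac{\sqrt{\hta}}\tau\binom v0$. Consequently
\[
a=-S_\nu^{-1}\cK_{21}y,\qquad \frac{\sqrt{\hta}}{\tau}\,v=Ky,\qquad \|Yv\|^2=\|y\|^2+\tau\|Jy\|^2 .
\]
Thus $Y$ has full rank, and the numbers $1/\lambda_j^{(N)}$ are the eigenvalues of
\begin{equation}\label{final}
K(I+\tau J^*J)^{-1}K^*=K\big(I-J^*(\tau^{-1}+JJ^*)^{-1}J\big)K^* .
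\end{equation}

\textbf{Step 2: Truncation.}
Let $\cK^{(D)}=\sqrt{\hta}\,\cZ^*Q_DP_D\cX$ and $\cJ^{(D)}=\Xi^*P_D\cX$, where $D$ is a power of two. We claim that
\begin{equation}\label{trunc}
\|\cK-\cK^{(D)}\|+\|\cJ-\cJ^{(D)}\|=o_*(1).
\end{equation}
By \eqref{blocks} and Proposition \ref{trace}, $\|(I-P_D)\cX\|_2^2=t_D/\tau=o_*(1)$. This proves the claim for $\cJ$, because $\Xi$ is independent of $\cX$ and $P_D$. It also proves the claim for $\cK$ when $\tau_\infty<\infty$.

Now let $\tau_\infty=\infty$. Fix a large power of two $d_0$, and let $d_a=2^ad_0$ for $0\le a\le n$, where $\tau/2<d_n\le\tau$. Put $\epsilon=(p-1)/(2p)$. Apply Propositions \ref{trace} and \ref{angles} with $d_0$ in place of $D$. Since $\pi_M/\tau\le1/d_a$, \eqref{HS} and Markov's inequality show that
\[
\|(I-P_{d_a})\cX\|^2=\|R_{d_a}\|/\tau\le d_a^{-1-\epsilon},\qquad f_{d_a}\le C\bar f_{d_a}\qquad(0\le a\le n),
\]
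outside an event whose limiting probability vanishes as $d_0\to\infty$. The same holds for $\cZ$. In particular, the parts $(I-P_{d_n})\cX$ and $(I-Q_{d_n})\cZ$ contribute at most a tight multiple of $\tau^{-\epsilon/2}$ to $\cK$.

Let $\cX_0=P_{d_0}\cX$ and $\cX_a=(P_{d_a}-P_{d_{a-1}})\cX$ for $a\ge1$. Define $\cZ_b$ similarly. There is a tight variable $\Upsilon$, depending on $d_0$, such that for all $a,b$
\[
\sqrt{\hta}\,\|\cZ_b^*\cX_a\|\le\Upsilon\,(d_ad_b)^{-(1+\epsilon)/2}\sqrt{\hta}\,\|Q_{d_b}P_{d_a}\|_2 .
\]
For $a\le b$, Lemma \ref{decay} with $A=Q_{d_b}$ gives
\[
\E\big[\hta\|Q_{d_b}P_{d_a}\|_2^2;\ f_{d_b}\le C\bar f_{d_b}\big]\le Cd_ad_b ,
\]
and the case $a>b$ is symmetric. Since $\sum_{a,b}(d_ad_b)^{-\epsilon/2}$ converges, the terms with $\max(d_a,d_b)>D$ contribute $o_*(1)$ on our event. Letting $d_0\to\infty$ proves \eqref{trunc}.

\textbf{Step 3: Convergence.}
Let $I'$ be the matrix formed by the first $\nu$ columns of $I_D$. By polar decomposition, up to isometries acting on the first blocks,
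\[
\cK^{(D)}=[\tilde\Gamma_D^{1/2},I']^*S_D[\Gamma_D^{1/2},I'],\qquad \cJ^{(D)}=\Xi^*U_D[\Gamma_D^{1/2},I'] .
\]
So the eigenvalues of the truncated version of \eqref{final} are functions of $\Theta_D$ and $\tau$ alone. By Proposition \ref{theta} and \eqref{trunc}, $\|\cK\|$ is tight.

Next we check that $(\tau^{-1}+JJ^*)^{-1}$ is tight. This needs proof only when $\tau_\infty=\infty$ and $\kappa\ge1$. The truncated version of $J$ is $\Xi^*U_D\mathcal W$, where $\mathcal W$ does not involve $\Xi$ and $\mathcal W^*\mathcal W\ge\tau^{-1}X^+P_DX^{+*}$. The $\kappa$-th eigenvalue of the latter matrix is at least $r_\kappa-t_D/\tau$. Now $\gamma=1$, and $\Xi^*U_D$ is asymptotically an independent Gaussian matrix. By Lemma \ref{rank}, the least singular value of the truncated $J$ is bounded below in probability, uniformly for large $D$. By \eqref{trunc}, the same is true of $J$.

On sets where $\cK$, $\cJ$, $S_\nu^{-1}$ and $(\tau^{-1}+JJ^*)^{-1}$ are bounded, the matrix \eqref{final} is Lipschitz in $(\cK,\cJ)$ in operator norm, uniformly in the dimension. There it is also continuous in $\tau\in[0,\infty]$. By Weyl's inequality and \eqref{trunc}, truncation changes the eigenvalue sequence by $o_*(1)$ in $c_0$. Proposition \ref{theta} now shows that this sequence has a universal limit.

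\textbf{Step 4: Nondegeneracy.}
Suppose first that $\gamma=\omega_j=0$, so that $\tau_\infty<\infty$. Then $K$ is a matrix of tight norm times $\tau^{-1/2}X^{+*}$. Since $r_j\to0$, we get $\lambda_j=\infty$.

Now suppose that $\gamma+\omega_j>0$. By universality we may use Gaussian entries. Then $X=Z\varrho+B$, where $\varrho=\operatorname{diag}(\rho_i)$ and $B$ is standard Gaussian and independent of $Z$. Let $w_1\le w_2\le\cdots$ be the eigenvalues of $Z^*Z$, with unit eigenvectors $\varphi_i$. We have
\[
Y\varphi_i=w_i\binom{\varrho\varphi_i}{0}+\sqrt{w_i}\,g_i,
\]
where, given $Z$, the $g_i$ are independent standard Gaussian vectors in $\F^L$.

Let $P'$ project onto the orthogonal complement of the vectors $Y\varphi_i$, $i>j$. It has rank $j+\kappa$ and is independent of $g_1,\dots,g_j$. Each $v$ in the span of $\varphi_1,\dots,\varphi_j$ has a linear extension $v'=v+\sum_{i>j}c_i\varphi_i$ with $Yv'=P'Yv$ and $\|v'\|\ge\|v\|$. The min-max principle therefore gives
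\[
\sigma_j\le w_j+\sqrt{w_j}\,\|P'(g_1,\dots,g_j)\| .
\]
By Lemma \ref{rank} applied to $Z$, the variable $\tau w_j$ is tight. Hence $\lambda_j^{(N)}$ is tight.
\end{proof}

\section{On the limiting kernels and the conjectures}\label{sec:kernels}

\begin{proof}[Proof of Theorem \ref{kernels}]
By Theorem \ref{main} we may choose any complex Gaussian ensembles with the given limiting parameters, and we may assume $0<\pi_l<1$. Locally uniform convergence of correlation kernels on $(0,\infty)$, up to conjugation, implies convergence of the point processes there, and so identifies the limit. Part (a) is then \cite[Theorem 1.3(i)]{Liu}.

By \cite[Theorem 1.2]{Liu}, the points $\sigma_j^2$ form a determinantal process. Its kernel is \eqref{kerb} with $F(u/\tau_\infty)$ replaced by $\prod_{l=1}^N(1-\pi_l/u)$, and likewise for $v$, where $\max_l\pi_l<r_1<r_2<1$. By \eqref{param},
\[
\prod_{l=1}^N\Big(1-\frac{\pi_l}{\tau u}\Big)\longrightarrow F(u)
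\]
locally uniformly for $|u|>\omega_1$. This proves (b).

For (c), substitute $(\tau u,\tau v,\xi/\tau^2,\eta/\tau^2)$ for $(u,v,\xi,\eta)$. As in the proof of \cite[Theorem 1.3(iii)]{Liu}, the large argument expansions of $K_\kappa$ and $I_\kappa$ show that their product is asymptotic to
\[
\frac{\tau}{4(\xi\eta)^{1/4}}\,e^{2(\sqrt\eta-\sqrt\xi)/\tau}\,e^{u\sqrt\xi-v\sqrt\eta},
\]
uniformly on the contours. The first exponential is a conjugation and can be removed. The change of variables contributes a factor $\tau^{-1}$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Under \eqref{finrank}, $\pi_j=4\mu/(1+\mu)^2$ for $j>m$. So \eqref{param} holds in each regime, and the scalings of \cite{Liu} are asymptotically constant multiples of ours. It remains to check (A3).

Put $s=|x_{jk}|^2+|z_{jk}|^2$. The expectation in (A3) is at most
\[
\min\Big\{\pi_j,\ \frac2{\varepsilon N}\E[s^2;s>\varepsilon N]\Big\}.
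\]
In regime (i) the sum in (A3) is therefore $O(1)=o(\hta)$. In regime (ii) it is $o(1)$ by uniform integrability. In regimes (iii) and (iv) it is $O(\mu N+m/N)=o(1)$. Theorem \ref{main} applies, and for $\F=\mathbb C$ the Gaussian limits are those of \cite[Theorem 1.3]{Liu}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Here all $\rho_j$ equal some $\rho$, and $N(1-\rho)\to\tau_\infty/2\in(0,\infty)$. Define each pair independently as follows. With probability $N^{-2}$, let $x=-z$ be uniform on the circle of radius $N\sqrt{(1-\rho)/2}$. Otherwise let $x=z=c_Ng$, where $g$ is a standard complex Gaussian variable and
\[
c_N^2=\frac{1+\rho}{2(1-N^{-2})}\to1 .
\]
Then (A1) holds, and $\E|x|^4=\E|z|^4\to2+\tau_\infty^2/16$.

With probability tending to $e^{-1}$, no pair is of the first kind. On that event $Y=c_N^2(N/\tau)G^*G$, where $G$ is an $N\times N$ complex Ginibre matrix. The variable $N\lambda_{\min}(G^*G)$ is exponential with mean one \cite{Ed}. Hence, for small $\xi>0$,
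\[
\liminf_{N\to\infty}\PP\big(\xi/2<\sigma_1^2<\xi\big)\ge e^{-1}\big(e^{-\tau_\infty\sqrt{\xi/2}}-e^{-\tau_\infty\sqrt\xi}\big)\ge c\sqrt\xi .
\]
On the other hand, for $\kappa=0$ the kernel \eqref{kerb} is $O(\log(1/\xi))$ on the diagonal as $\xi\to0$, because $K_0$ has a logarithmic singularity. The corresponding process thus has a point in $[\xi/2,\xi]$ with probability $O(\xi\log(1/\xi))$. For small $\xi$, the two estimates rule out convergence.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACLS} G. Akemann, T. Checinski, D.-Z. Liu and E. Strahov, \emph{Finite rank perturbations in products of coupled random matrices: from one correlated to two Wishart ensembles}, arXiv:1704.05224.
\bibitem{AS1} G. Akemann and E. Strahov, \emph{Dropping the independence: singular values for products of two coupled random matrices}, arXiv:1504.02047.
\bibitem{AS2} G. Akemann and E. Strahov, \emph{Hard edge limit of the product of two strongly coupled random matrices}, arXiv:1511.09410.
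\bibitem{BE} B. von Bahr and C.-G. Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. 36 (1965), 299--303.
\bibitem{CEHK} G. Cipolloni, L. Erd\H{o}s, J. Henheik and O. Kolupaiev, \emph{Eigenvector decorrelation for random matrices}, arXiv:2410.10718.
\bibitem{Ed} A. Edelman, \emph{Eigenvalues and condition numbers of random matrices}, SIAM J. Matrix Anal. Appl. 9 (1988), 543--560.
\bibitem{Ha} C. E. H\"aggblom, \emph{Ultra-hard-edge universality under deterministic preconditioning}, arXiv:2610.31143.
\bibitem{KOV} P. Kopel, S. O'Rourke and V. Vu, \emph{Random matrix products: universality and least singular values}, arXiv:1802.03004.
\bibitem{KZ} A. B. J. Kuijlaars and L. Zhang, \emph{Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits}, Comm. Math. Phys. 332 (2014), 759--781.
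\bibitem{LP} B. Letwin and A. R. Polavarapu, \emph{On the smallest singular value of the product of random and deterministic matrices}, arXiv:2607.06785.
\bibitem{Liu} D.-Z. Liu, \emph{Singular values for products of two coupled random matrices: hard edge phase transition}, Constr. Approx. 47 (2018); arXiv:1602.00634.
\bibitem{NV} H. H. Nguyen and V. Vu, \emph{Random matrices: law of the determinant}, Ann. Probab. 42 (2014), 146--167.
\bibitem{Os} J. C. Osborn, \emph{Universal results from an alternate random-matrix model for QCD with a baryon chemical potential}, Phys. Rev. Lett. 93 (2004), 222001.
\bibitem{RR} J. A. Ram\'irez and B. Rider, \emph{Spiking the random matrix hard edge}, arXiv:1506.04988.
\bibitem{SZ} G. L. F. Silva and L. Zhang, \emph{Large $n$ limit for the product of two coupled random matrices}, arXiv:1908.05708.
\bibitem{Ta} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995), 73--205.
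\bibitem{TV} T. Tao and V. Vu, \emph{Random matrices: the distribution of the smallest singular values}, Geom. Funct. Anal. 20 (2010), 260--297.
\bibitem{TVK} T. Tao and V. Vu, with an appendix by M. Krishnapur, \emph{Random matrices: universality of ESDs and the circular law}, Ann. Probab. 38 (2010), 2023--2065.
\bibitem{Vi} G. Vianna, \emph{Hard-edge determinant fields and second-moment universality for random matrix ratios}, arXiv:2608.27641.
\end{thebibliography}

\end{document}
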